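\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\go}{\G^{(0)}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}

\begin{document}

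\begin{abstract}
  We exhibit a minimal principal \'etale groupoid whose \cs-algebra
  embeds as a strictly dense subalgebra of $M(\K\otimes A)$ for every
  nonzero separable \cs-algebra $A$, in such a way that the commutant
  of the functions on the unit space is a regular maximal abelian
  subalgebra. An amenable groupoid can be used instead exactly when
  $A$ is nuclear, and then the groupoid and a twist over it can be
  prescribed almost at will. We also show that $A$ is nuclear if and
  only if the unitary group of $M(\K\otimes A)$ has a dense locally
  finite subgroup. We apply these results to extensions of groupoids
  by abelian group bundles.
\end{abstract}

\title{Strict Groupoid Models for \cs-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper is concerned with how much of the theory of \cs-algebras
can be reached from groupoids. The Mackey machine of Ionescu, Kumjian,
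Renault, Sims and Williams \cite{ikrsw} describes the \cs-algebra of
an extension of a groupoid by an abelian group bundle as a twisted
groupoid \cs-algebra, and so produces Cartan subalgebras from
groupoids that need not be \'etale. Li \cite{li} proved that all
classifiable simple \cs-algebras have Cartan subalgebras. On the other
hand, there are \cs-algebras that are not groupoid \cs-algebras
\cite{bs}, there are subhomogeneous algebras with no Cartan subalgebra
\cite{lr}, and $B(\ell^2)$ is not the reduced \cs-algebra of a twisted
Hausdorff \'etale groupoid \cite{bgp}. Moreover, a separable nuclear
\cs-algebra with a Cartan subalgebra satisfies the UCT \cite{bl}.

For a groupoid that is not \'etale, the functions on the unit space
need not belong to the groupoid \cs-algebra; they act as multipliers.
This suggests looking for groupoid structure in the multiplier
algebra, and asking for generation in the strict topology. We show
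that, after stabilization, no obstruction is then left.

Say that a \emph{strict model} for a \cs-algebra $A$ is an embedding
of a (twisted) \'etale groupoid \cs-algebra as a strictly dense
subalgebra of $M(\K\otimes A)$ such that the commutant of $C_0(\go)$
in $M(\K\otimes A)$ is abelian. This commutant is then a maximal
abelian subalgebra whose normalizers span a strictly dense
subalgebra. A strict model also turns each representation of $A$ into
a representation of the groupoid with the same commutant.

Our first main result (Theorem~\ref{thm-universal}) is that the action
of the free group $\F_2$ on its profinite completion gives a strict
model for \emph{every} nonzero separable \cs-algebra. In particular,
the multiplier algebra of every stable separable \cs-algebra has a
maximal abelian subalgebra that is regular in the strict sense. Our
second main result (Theorem~\ref{thm-nuclear}) is that $A$ has a
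strict model with an amenable groupoid if and only if $A$ is nuclear.
In that case any twist over any second countable, effective,
topologically transitive \'etale groupoid without isolated units will
serve. This is a \cs-algebraic counterpart of the fact that injective
von Neumann algebras come from amenable equivalence relations
\cite{con,cfw}, and it requires neither simplicity nor the UCT. The
same theorem shows that $A$ is nuclear if and only if the unitary
group of $M(\K\otimes A)$ has a strictly dense locally finite
subgroup. Paterson \cite{pat} characterized nuclearity by amenability
of the unitary group in the weak topology; here the group is discrete.

We should say plainly what is not proved. Our models are not models in
the norm topology, and we obtain no conditional expectation onto the
maximal abelian subalgebra. They do not decide the UCT problem. See
Section~\ref{sec-norm}.

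The following earlier work is closest to ours. Homomorphisms into
$M(\K\otimes A)$ that induce fully faithful functors underlie the
notion of majorization of Kruglyak and Samo\u{\i}lenko, and it is known
that $\cs(\F_2)$ is universal in that sense; see
\cite[Chapter~3]{os}. Glimm \cite{gli}, Mar\'echal \cite{mar} and
Elliott \cite{ell} showed that the representation theory of the CAR
algebra is present in every separable \cs-algebra that is not of
type~I, and that it is very large. Kirchberg \cite{kir} proved that
every separable unital nuclear \cs-algebra is, as an operator system,
a quotient of the CAR algebra by the sum of a closed left ideal and
its adjoint. Condition~(c) of Theorem~\ref{thm-nuclear} should be
regarded as a reformulation of the theorems of Glimm and Kirchberg.
The new statements are those about maximal abelian subalgebras,
prescribed groupoids and dense subgroups. We obtain them by a category
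argument, in the spirit of the study of generic Hilbert space
representations in \cite{klp}.

Section~\ref{sec-prelim} collects the tools. In Section~\ref{sec-masa}
we show that the commutant of the diagonal is abelian for a generic
homomorphism into $M(\K\otimes A)$. Section~\ref{sec-universal} treats
the universal groupoid, and Section~\ref{sec-nuclear} the nuclear
case. In Section~\ref{sec-examples} we apply the results to groupoids
that are not of type~I, to the extensions studied in \cite{ikrsw}, and
to actions of non-discrete groups.

\section{Preliminaries}\label{sec-prelim}

Throughout, $A$ is a nonzero separable \cs-algebra and homomorphisms
of \cs-algebras are $*$-preserving. Groupoids are second countable,
locally compact and Hausdorff. For twists and Cartan subalgebras we
refer to \cite{ren}.

\subsection{Hilbert modules and the strict topology}

We write $E=\ell^2\otimes A$ for the standard Hilbert $A$-module, so
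that $\K(E)=\K\otimes A$ and $\Ll(E)=M(\K\otimes A)$. Isometries
between Hilbert modules are assumed to be adjointable. For a finite
set $\Xi\subset E$ and $x\in\Ll(E)$, put
\[
  \|x\|_\Xi=\max_{\xi\in\Xi}\bigl(\|x\xi\|+\|x^*\xi\|\bigr).
\]
These seminorms define the strict topology on bounded subsets of
$\Ll(E)$ \cite[Chapter~8]{lan}. The unit ball of $\Ll(E)$ is separable
and metrizable in this topology. We call a \cs-subalgebra of $\Ll(E)$
\emph{strictly dense} if its unit ball is strictly dense in that of
$\Ll(E)$. For a Hilbert space $H$, the map $y\mapsto y\otimes1$ from
$B(H)$ to $\Ll(H\otimes A)$ is continuous on bounded sets for the
$*$-strong and strict topologies.

\begin{lemma}\label{lem-isometry}
  Let $E_1$ be a countably generated Hilbert $A$-module and let
  $V:E\to E_1$ be an isometry. There are unitaries $U_n:E\to E_1$ such
  that $U_n\xi\to V\xi$ for all $\xi\in E$. For $x\in\Ll(E)$,
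  $y\in\Ll(E_1)$ and $\xi\in E$, we then have
  \[
    \|(U_n^*yU_n-x)\xi\|\longrightarrow\|yV\xi-Vx\xi\|.
  \]
\end{lemma}

\begin{proof}
  Let $P_n\in\Ll(E)$ be the projection onto the first $n$ coordinates.
  The orthogonal complement of $VP_nE$ is
  $V(1-P_n)E\oplus(1-VV^*)E_1$. By Kasparov's stabilization theorem
  \cite{kas}, it is isomorphic to $E$, and hence to $(1-P_n)E$. So
  $VP_n$ extends to a unitary $U_n$, and
  $\|U_n\xi-V\xi\|\le2\|(1-P_n)\xi\|\to0$. The last assertion follows
  since $\|(U_n^*yU_n-x)\xi\|=\|yU_n\xi-U_nx\xi\|$.
\end{proof}

If $\phi:B\to\Ll(E)$ is a homomorphism and $\pi$ is a nondegenerate
representation of $A$ on $H_\pi$, we write $\phi_\pi$ for the induced
representation $b\mapsto\phi(b)\otimes1$ of $B$ on
$E\otimes_\pi H_\pi=\ell^2\otimes H_\pi$.

\begin{lemma}\label{lem-induce}
  Let $B$ be a \cs-algebra and $\phi:B\to\Ll(E)$ a homomorphism.
  Suppose that every unitary in $\Ll(E)$ is a strict limit of
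  contractions in $\phi(B)$.
  \begin{enumerate}
  \item For each nondegenerate representation $\pi$ of $A$, the
    representation $\phi_\pi$ is nondegenerate and
    $\phi_\pi(B)''=B(\ell^2)\mathbin{\bar\otimes}\pi(A)''$.
  \item The map $T\mapsto1\otimes T$ is a bijection from the
    intertwiners of $\pi$ and $\pi'$ onto those of $\phi_\pi$ and
    $\phi_{\pi'}$.
  \item If $B$ is nuclear, or of type~I, then so is $A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The map $x\mapsto x\otimes1$ is continuous on bounded sets for the
  strict and strong topologies, and unitaries span $\Ll(E)$. So the
  strong closure of $\phi_\pi(B)$ contains $\Ll(E)\otimes1$, which
  generates $B(\ell^2)\mathbin{\bar\otimes}\pi(A)''$. This gives~(a).
  For~(b), apply~(a) to $\pi\oplus\pi'$. For~(c), apply~(a) to the
  universal representation of $A$, and recall that a \cs-algebra is
  nuclear if and only if its bidual is injective \cite{ce,con}.
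\end{proof}

\subsection{Absorption}

Let $C$ be a separable unital \cs-algebra, and let $\rho$ be a
faithful unital representation of $C$ on a separable Hilbert space $H$
with $\rho(C)\cap\K(H)=0$. Suppose that $A$ is nuclear and that
$\phi:C\to\Ll(E)$ is a unital homomorphism. Kasparov's extension
\cite[Theorem~6]{kas} of Voiculescu's theorem \cite{voi} says that
there are unitaries $W_n:E\oplus(H\otimes A)\to H\otimes A$ such that
\[
  \bigl\|W_n^*(\rho(c)\otimes1)W_n-\phi(c)\oplus(\rho(c)\otimes1)\bigr\|
  \longrightarrow0\quad\text{for all $c\in C$.}
\]
Applying Lemma~\ref{lem-isometry} to the restrictions of the $W_n$ to
$E$, and passing to a diagonal sequence, gives the form that we need.

\begin{lemma}\label{lem-absorb}
  Let $C$, $\rho$ and $\phi$ be as above, with $A$ nuclear. There are
  unitaries $U_n:E\to H\otimes A$ such that
  $U_n^*(\rho(c)\otimes1)U_n\to\phi(c)$ strictly for all $c\in C$.
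\end{lemma}

We will often use this with $A=\C$. It then says that every unital
representation of $C$ on a separable infinite-dimensional Hilbert
space is a pointwise $*$-strong limit of unitary conjugates of $\rho$.

\subsection{Free groups}\label{sec-free}

A countable group $\Gamma$ has \emph{property FD} if the direct sum of
its unitary representations with finite image is faithful on
$\cs(\Gamma)$. Finitely generated free groups have property FD by a
theorem of Lubotzky and Shalom \cite[Theorem~2.2]{ls}. So do finitely
generated virtually free groups. Indeed, a representation of $\Gamma$
is contained in the one induced from its restriction to a subgroup of
finite index, and this induction preserves weak containment and
finiteness of the image.

We also need the fact that $\cs(\F_2)$ has no projections other than
$0$ and $1$ \cite{choi}. The same is then true of
$\cs(N)\subset\cs(\F_2)$ for every subgroup $N$ of $\F_2$.

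\subsection{Spaces of homomorphisms}\label{sec-space}

We will work with the following data:
\begin{equation}\label{eq-standing}
  \parbox{0.82\textwidth}{separable \cs-algebras
    $B\subset C\subset B(H)$ such that $1_H\in C$, and $B$ is a
    nonzero ideal of $C$ that acts irreducibly on $H$ and satisfies
    $B\cap\K(H)=0$.}
\end{equation}
Then $H$ is separable and infinite dimensional. Also $C\cap\K(H)=0$,
for otherwise $\K(H)\subset C$ and $0\ne B\K(H)\subset B\cap\K(H)$. So
Lemma~\ref{lem-absorb} applies to the identity representation of $C$.

Let $X(C,A)$ be the set of unital homomorphisms $C\to\Ll(E)$ with the
topology of pointwise strict convergence. If $(c_i)$ and $(\xi_j)$ are
dense in the unit balls of $C$ and $E$, then
\[
  d(\phi,\psi)=\sum_{i,j}2^{-i-j}\|\phi(c_i)\xi_j-\psi(c_i)\xi_j\|
\]
is a compatible metric. It is complete: a Cauchy sequence converges on
each $c\in C$ and $\xi\in E$, the limit $\phi(c)$ has adjoint
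$\phi(c^*)$, and products pass to bounded pointwise limits. The space
is nonempty since it contains a conjugate of $c\mapsto c\otimes1$. We
say that a property holds for \emph{generic} $\phi$ if it holds on a
dense $G_\delta$ subset of $X(C,A)$. By Baire's theorem, countably
many generic properties hold simultaneously for some $\phi$.

For a contraction $x\in\Ll(E)$, a finite set $\Xi\subset E$ and
$\eps>0$, the set
\begin{equation}\label{eq-open}
  O(x,\Xi,\eps)=\{\,\phi:\text{$\|\phi(b)-x\|_\Xi<\eps$ for some
    $b\in B$ with $\|b\|\le1$}\,\}
\end{equation}
is open in $X(C,A)$. Countably many such sets detect strict density.
So if they are all dense, then $\phi(B)$ is strictly dense for generic
$\phi$.

\begin{lemma}\label{lem-injective}
  A generic $\phi\in X(C,A)$ is injective and satisfies
  $\phi(C)\cap\K(E)=0$.
\end{lemma}

\begin{proof}
  Let $(e_n)$ be an approximate unit for $\K(E)$. The norm of $y$ in
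  $\Ll(E)/\K(E)$ is $\inf_n\|y(1-e_n)\|$. For fixed $c$, $n$ and
  $\eps$, the condition $\|\phi(c)(1-e_n)\|>\|c\|-\eps$ is open. So
  the $\phi$ that are isometric modulo $\K(E)$ form a $G_\delta$ set.
  Let $\iota$ be a countably infinite multiple of the identity
  representation of $C$. For any $\phi$, the homomorphism
  $\phi\oplus(\iota\otimes1)$ is isometric modulo the compact
  operators, and $\phi$ is a limit of unitary conjugates of it by
  Lemma~\ref{lem-isometry}.
\end{proof}

\section{Maximal abelian subalgebras}\label{sec-masa}

In this section $A$ is arbitrary, and $B\subset C\subset B(H)$ are as
in \eqref{eq-standing}. The main step is to split off from a given
homomorphism a summand with scalar coefficients that carries
prescribed vectors of an irreducible representation. The convexity
argument below is close in spirit to those of Kishimoto, Ozawa and
Sakai \cite{kos}.

Fix an irreducible representation $\pi$ of $A$ and a unit vector
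$\kappa\in H_\pi$, and put $L=E\otimes_\pi H_\pi$. We identify
$(L\otimes A)\otimes_\pi H_\pi$ with $L\otimes H_\pi$.

\begin{lemma}\label{lem-split}
  Let $\phi\in X(C,A)$, let $F\subset C$ and $Z\subset L$ be finite,
  and let $\eps>0$. There is an isometry $V:E\to(L\otimes A)\oplus E$
  such that
  \begin{gather*}
    \bigl\|\bigl((\phi_\pi(c)\otimes1)\oplus\phi(c)\bigr)V-V\phi(c)\bigr\|
    <\eps\quad\text{for $c\in F$, and}\\
    \|(V\otimes1)\zeta-(\zeta\otimes\kappa,0)\|<\eps
    \quad\text{for $\zeta\in Z$.}
  \end{gather*}
\end{lemma}

\begin{proof}
  We may assume that $F=F^*$. Put $E_1=L\otimes A$ and
  $\psi=\phi_\pi\otimes1$. The algebra $R=\K(E\oplus E_1)$ is Morita
  equivalent to $A$. So $\pi$ induces an irreducible representation
  $\Pi$ of $R$ on $L\oplus(L\otimes H_\pi)$. There is a central
  projection $z\in R^{**}$ such that the normal extension of $\Pi$
  vanishes on $(1-z)R^{**}$ and maps $zR^{**}$ isomorphically onto all
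  bounded operators. Let $T_0\in zR^{**}$ correspond to
  $(\zeta,\eta)\mapsto(0,\zeta\otimes\kappa)$. This operator commutes
  with
  \[
    \Pi\bigl(\phi(c)\oplus\psi(c)\bigr)
    =\phi_\pi(c)\oplus(\phi_\pi(c)\otimes1).
  \]
  Hence $T_0$ commutes with $\phi(c)\oplus\psi(c)\in M(R)$ in
  $R^{**}$.

  Now $T_0$ is the $\sigma$-weak limit of a net of contractions
  $T_\lambda$ in the corner $\K(E,E_1)$ of $R$. Then
  $\psi(c)T_\lambda-T_\lambda\phi(c)\to0$ weakly in $R$, and
  $(T_\lambda\otimes1)\zeta\to\zeta\otimes\kappa$ weakly in
  $L\otimes H_\pi$. By the Hahn--Banach theorem, for each $\delta>0$
  some convex combination $T$ of the $T_\lambda$ satisfies
  \[
    \|\psi(c)T-T\phi(c)\|<\delta\quad\text{and}\quad
    \|(T\otimes1)\zeta-\zeta\otimes\kappa\|<\delta
  \]
  for all $c\in F$ and $\zeta\in Z$.

  Let $S=(1-T^*T)^{1/2}$ and $V\xi=(T\xi,S\xi)$. Then $V$ is an
  isometry. Since $F=F^*$, we have $\|[T^*T,\phi(c)]\|<2\delta$ for
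  $c\in F$. Approximating the square root by polynomials shows that
  $\|[S,\phi(c)]\|\to0$ as $\delta\to0$. Finally,
  \[
    \|(S\otimes1)\zeta\|^2=\|\zeta\|^2-\|(T\otimes1)\zeta\|^2
    \le2\delta\|\zeta\|.
  \]
  So $V$ has the required properties if $\delta$ is small enough.
\end{proof}

\begin{prop}\label{prop-masa}
  Let $D$ be a commutative \cs-subalgebra of $C$ containing $1_H$ such
  that $D''$ is maximal abelian in $B(H)$.
  \begin{enumerate}
  \item Given an irreducible representation $\pi$ of $A$, the algebra
    $\phi_\pi(D)''$ is maximal abelian in $B(L)$ for generic
    $\phi\in X(C,A)$.
  \item The algebra $\phi(D)'\cap\Ll(E)$ is maximal abelian in
    $\Ll(E)$ for generic $\phi\in X(C,A)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (a) Let $(\zeta_i)$ be a dense sequence in $L$. Let $O_m$ be the set
  of $\phi$ for which there exist $\zeta\in L$ and
  $d_1,\dots,d_m\in D$ with
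  \[
    \|\phi_\pi(d_i)\zeta-\zeta_i\|<1/m\quad\text{for $1\le i\le m$.}
  \]
  This set is open. Suppose that $\phi\in\bigcap_mO_m$, and let $Q_m$
  be the projection onto the closure of $\phi_\pi(D)\zeta$, where
  $\zeta$ witnesses that $\phi\in O_m$. Then $Q_m\in\phi_\pi(D)'$ and
  $Q_m\to1$ strongly. The algebra $Q_m\phi_\pi(D)'Q_m$ is the
  commutant of a commutative algebra with a cyclic vector, so it is
  abelian. Thus
  \[
    Q_mSQ_mTQ_m=Q_mTQ_mSQ_m\quad\text{for $S,T\in\phi_\pi(D)'$,}
  \]
  and in the limit $ST=TS$. So $\phi_\pi(D)''$ is maximal abelian.

  It remains to see that $O_m$ is dense. Let $\U$ be an open
  neighbourhood of some $\phi\in X(C,A)$. By Lemmas~\ref{lem-split}
  and~\ref{lem-isometry}, there is a unitary
  $U:E\to(L\otimes A)\oplus E$ such that
  $U^*\bigl((\phi_\pi\otimes1)\oplus\phi\bigr)U\in\U$ and
  \begin{equation}\label{eq-carry}
    \|(U\otimes1)\zeta_i-(\zeta_i\otimes\kappa,0)\|<1/2m
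    \quad\text{for $1\le i\le m$.}
  \end{equation}
  By Lemma~\ref{lem-absorb} for the algebra $\C$, the representation
  $\phi_\pi$ is a pointwise $*$-strong limit of representations
  $c\mapsto v^*cv$ with $v:L\to H$ unitary. So we can choose $v$ such
  that
  \[
    \psi(c)=U^*\bigl((v^*cv\otimes1)\oplus\phi(c)\bigr)U
  \]
  defines an element of $\U$. Since $v^*D''v$ is maximal abelian on a
  separable space, $v^*Dv$ has a cyclic vector $\zeta'$. Choose
  $d_i\in D$ with $\|v^*d_iv\zeta'-\zeta_i\|<1/2m$, and put
  $\zeta=(U\otimes1)^*(\zeta'\otimes\kappa,0)$. Then
  \[
    \psi_\pi(d_i)\zeta=(U\otimes1)^*(v^*d_iv\zeta'\otimes\kappa,0),
  \]
  and \eqref{eq-carry} shows that $\psi\in O_m$.

  (b) Apply~(a) to a sequence of irreducible representations of $A$
  whose direct sum is faithful. The induced representation of $\Ll(E)$
  is faithful, so $\phi(D)'\cap\Ll(E)$ is abelian for generic $\phi$.
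  As it contains $\phi(D)$, it is maximal abelian.
\end{proof}

\begin{definition}
  Let $B$ be the full or reduced \cs-algebra of an \'etale groupoid
  $\G$, or of a twist over $\G$. A \emph{strict model} for $A$ is an
  injective homomorphism $\phi:B\to M(\K\otimes A)$ with strictly
  dense range such that
  \[
    \D_\phi:=\phi\bigl(C_0(\go)\bigr)'\cap M(\K\otimes A)
  \]
  is abelian.
\end{definition}

\begin{lemma}\label{lem-regular}
  If $\phi$ is a strict model for $A$, then $\D_\phi$ is maximal
  abelian in $M(\K\otimes A)$. The elements $n\in M(\K\otimes A)$ with
  $n\D_\phi n^*\cup n^*\D_\phi n\subset\D_\phi$ generate a strictly
  dense \cs-subalgebra.
\end{lemma}

\begin{proof}
  Only the second assertion needs proof. We suppress $\phi$. The
  algebra $B$ is densely spanned by elements $n$ supported on open
  bisections. For such an $n$ and $d\in C_0(\go)$, the elements
  $a=n^*n$, $nn^*$ and $m=n^*dn$ lie in $C_0(\go)$. Since $d$ commutes
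  with $nn^*$, we have $dna=nm$ and $mn^*=an^*d$. So for
  $T\in\D_\phi$,
  \[
    d\,naTn^*=nmTn^*=nTmn^*=naTn^*\,d.
  \]
  Hence $naTn^*\in\D_\phi$. Replace $T$ by $(a+1/k)^{-1}T$ and let
  $k\to\infty$. As $na(a+1/k)^{-1}\to n$, we get $nTn^*\in\D_\phi$.
  The same argument applies to $n^*$.
\end{proof}

\section{A universal groupoid}\label{sec-universal}

Let $Y$ be the profinite completion of $\F_2$. It is a Cantor set on
which $\F_2$ acts freely and minimally by translation. So
$\G_u=Y\rtimes\F_2$ is a minimal principal \'etale groupoid. In this
section $B=\cs(\G_u)$ is the full crossed product $C(Y)\rtimes\F_2$,
and $\sigma$ is its natural representation on $L^2(Y)$ for normalized
Haar measure. Property FD and profinite actions were used to study
full groupoid \cs-algebras in \cite{wil,af}.

For a normal subgroup $N$ of finite index $k$ in $\F_2$, put
$B_N=C(\F_2/N)\rtimes\F_2$. There is a natural homomorphism
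$B_N\to B$, and the images form a directed family with dense union. A
choice of coset representatives gives the usual isomorphism
$B_N\cong M_k(\cs(N))$. We write $\bar c$ for the closure in $Y$ of a
coset $c\in\F_2/N$.

\begin{lemma}\label{lem-koopman}
  The representation $\sigma$ is faithful and irreducible,
  $\sigma(B)$ contains no nonzero compact operator, and
  $\sigma(C(Y))''$ is maximal abelian.
\end{lemma}

\begin{proof}
  We have $\sigma(C(Y))''=L^\infty(Y)$. Since $\F_2$ is dense in $Y$,
  it acts ergodically, and $\sigma$ is irreducible.

  On $B_N=M_k(\cs(N))$, the representation $\sigma$ is equivalent to
  $\id\otimes\sigma_N$, where $\sigma_N$ is the translation
  representation of $N$ on $L^2(\bar N)$. Since $\bar N$ is the
  profinite completion of $N$, $\sigma_N$ contains every irreducible
  representation of $N$ with finite image. By property FD, $\sigma_N$
  is faithful on $\cs(N)$. So each $B_N$ embeds in $B$, and $\sigma$
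  is isometric on the dense union of the $B_N$.

  If $\sigma_N(\cs(N))$ contained a nonzero compact operator, then it
  would contain a nonzero projection of finite rank. This is
  impossible by Section~\ref{sec-free}. So the quotient map onto the
  Calkin algebra is isometric on each $\sigma(B_N)$, and hence on
  $\sigma(B)$.
\end{proof}

Thus, identifying $B$ with $\sigma(B)$, the pair $B=C$ satisfies
\eqref{eq-standing}. To prove that the sets \eqref{eq-open} are dense
we need two dilations. The first uses the freeness of $N$ to store
prescribed unitaries in long words.

\begin{lemma}\label{lem-store}
  Let $N$ be free on $a_1,\dots,a_r$ with $r\ge2$. Let $E'$ be a
  Hilbert $A$-module, $\theta:\cs(N)\to\Ll(E')$ a unital homomorphism,
  and $y_1,\dots,y_l\in\Ll(E')$ unitaries. Given a finite set
  $F\subset\cs(N)$ and $\eps>0$, there are a unital homomorphism
  $\theta':\cs(N)\to\Ll(E'\otimes\ell^2(\Z))$, an isometry
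  $V:E'\to E'\otimes\ell^2(\Z)$ and $w_1,\dots,w_l\in N$ such that
  \[
    \|\theta'(c)V-V\theta(c)\|<\eps\quad\text{for $c\in F$,}
    \qquad\text{and}\qquad
    \theta'(w_j)V=Vy_j\quad\text{for all $j$.}
  \]
\end{lemma}

\begin{proof}
  Let $S$ be the bilateral shift and let $m\ge1$. Put
  $\theta'(a_1)=\theta(a_1)\otimes S$ and
  $\theta'(a_i)=\theta(a_i)\otimes1$ for $i\ge3$. Let $\theta'(a_2)$
  be the diagonal unitary whose $n$th entry is
  \[
    \begin{cases}
      \theta(a_1)^{jm}\,y_j\,\theta(a_1)^{-jm}
      &\text{if $jm\le n<(j+1)m$ with $1\le j\le l$,}\\
      \theta(a_2)&\text{otherwise.}
    \end{cases}
  \]
  Let $f=m^{-1/2}1_{[0,m)}$ and $V\xi=\xi\otimes f$. Then
  $\theta'(a_i)V=V\theta(a_i)$ for $i\ge2$, while
  \[
    \|\theta'(a_1)V-V\theta(a_1)\|\le\|Sf-f\|=(2/m)^{1/2}.
  \]
  Hence $\|\theta'(c)V-V\theta(c)\|\to0$ as $m\to\infty$, first for
  $c\in N$ and then for all $c\in\cs(N)$. Since $S^{jm}f$ is supported
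  in $[jm,(j+1)m)$, the word $w_j=a_1^{-jm}a_2a_1^{jm}$ satisfies
  $\theta'(w_j)(\xi\otimes f)=y_j\xi\otimes f$.
\end{proof}

The second dilation passes from a finite quotient of $Y$ to $Y$.

\begin{lemma}\label{lem-lift}
  Let $E_1$ be a countably generated Hilbert $A$-module and let
  $\psi_1:B_N\to\Ll(E_1)$ be a unital homomorphism. There are a
  countably generated Hilbert $A$-module $E_2$, a unital homomorphism
  $\psi:B\to\Ll(E_2)$ and an isometry $W:E_1\to E_2$ such that
  $\psi(b)W=W\psi_1(b)$ for all $b\in B_N$.
\end{lemma}

\begin{proof}
  Write $p_c=\psi_1(1_c)$ for $c\in\F_2/N$, and $u_s=\psi_1(s)$ for
  $s\in\F_2$. The submodule
  \[
    E_2=\bigoplus_{c\in\F_2/N}p_cE_1\otimes L^2(\bar c)
  \]
  of $E_1\otimes L^2(Y)$ is invariant under the operators
  $1\otimes\sigma(g)$ for $g\in C(Y)$ and $u_s\otimes\sigma(s)$ for
  $s\in\F_2$. These form a covariant pair, and so define $\psi$. The
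  map $W\xi=k^{1/2}\sum_cp_c\xi\otimes1_{\bar c}$ is an isometry with
  $\psi(1_{\bar c})W=Wp_c$ and $\psi(s)W=Wu_s$.
\end{proof}

\begin{thm}\label{thm-universal}
  Let $A$ be a nonzero separable \cs-algebra. A generic unital
  homomorphism $\cs(\G_u)\to M(\K\otimes A)$ is a strict model for
  $A$. In particular, $M(\K\otimes A)$ has a maximal abelian
  subalgebra whose normalizers generate a strictly dense subalgebra.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem-koopman}, Lemma~\ref{lem-injective} and
  Proposition~\ref{prop-masa}, a generic $\phi$ is injective and
  $\D_\phi$ is abelian. So by Lemma~\ref{lem-regular} it suffices to
  show that each set $O(x,\Xi,\eps)$ of \eqref{eq-open} is dense.

  Fix $\phi\in X(B,A)$. It has a neighbourhood base consisting of the
  sets
  \[
    \U=\{\,\phi':\text{$\|\phi'(c)\xi-\phi(c)\xi\|<\delta$ for
      $c\in F$ and $\xi\in\Xi'$}\,\},
  \]
  where $\delta>0$, $\Xi'$ is a finite set of unit vectors, and $F$ is
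  a finite subset of some $B_N=M_k(\cs(N))$. Using the matrix units of
  $B_N$, write $E=\C^k\otimes E'$, so that $\phi$ restricts to
  $\id\otimes\theta$ for a unital homomorphism
  $\theta:\cs(N)\to\Ll(E')$. Choose unitaries
  $y_1,\dots,y_l\in\Ll(E')$ whose span contains the entries of
  $x\in M_k(\Ll(E'))$.

  The group $N$ is free of finite rank at least two. Apply
  Lemma~\ref{lem-store} to the entries of the elements of $F$, and put
  $\psi_1=\id\otimes\theta'$ and $V_1=1\otimes V$. We can arrange that
  \begin{equation}\label{eq-near}
    \|\psi_1(c)V_1-V_1\phi(c)\|<\delta\quad\text{for $c\in F$.}
  \end{equation}
  Let $Q$ be the \cs-subalgebra of $\cs(N)$ generated by the $w_j$.
  Since $w_j$ and $y_j$ are unitary, we have
  $\theta'(w_j)^*V=Vy_j^*$ as well as $\theta'(w_j)V=Vy_j$. So the
  range of $V$ reduces $\theta'(Q)$, and $q\mapsto V^*\theta'(q)V$ is
  a homomorphism of $Q$ onto $\cs(y_1,\dots,y_l)$. Contractions lift
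  to contractions under surjective homomorphisms. Hence there is a
  contraction $b\in M_k(Q)\subset B_N$ with
  \begin{equation}\label{eq-hit}
    \psi_1(b)V_1=V_1x\quad\text{and}\quad\psi_1(b^*)V_1=V_1x^*.
  \end{equation}

  Now let $\psi$ and $W$ be given by Lemma~\ref{lem-lift}. Then
  \eqref{eq-near} and \eqref{eq-hit} hold with $\psi$ and $WV_1$ in
  place of $\psi_1$ and $V_1$. By Lemma~\ref{lem-isometry}, there is a
  unitary $U:E\to E_2$ such that $U^*\psi(\cdot)U\in\U$ and
  $\|U^*\psi(b)U-x\|_\Xi<\eps$. Thus $\U$ meets $O(x,\Xi,\eps)$.
\end{proof}

\begin{example}
  The \cs-algebra of a groupoid is isomorphic to its opposite
  \cite{bs}. Theorem~\ref{thm-universal} applies equally to algebras
  that are not isomorphic to their opposites, although $\G_u$ carries
  no twist. It also applies to the algebras without Cartan subalgebras
  in \cite{lr}.
\end{example}

\section{The nuclear case}\label{sec-nuclear}

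When $A$ is nuclear, absorption takes the place of the two dilations,
and $B$ can be any algebra as in \eqref{eq-standing}.

\begin{prop}\label{prop-dense}
  Suppose that $A$ is nuclear and that $B\subset C\subset B(H)$
  satisfy \eqref{eq-standing}. Then $\phi(B)$ is strictly dense for
  generic $\phi\in X(C,A)$. If $\Lambda$ is a group of unitaries in
  $C$ that is strongly dense in the unitary group of $H$, then
  $\phi(\Lambda)$ is strictly dense in the unitary group of $\Ll(E)$
  for generic $\phi$.
\end{prop}

\begin{proof}
  We show that $O(x,\Xi,\eps)$ meets every neighbourhood $\U$ of a
  given $\phi$. We may take $\U$ to be open. Let $C_1$ be the
  \cs-algebra generated by $\phi(C)$ and $x$. Let $\rho$ be a faithful
  unital representation of $C_1$ on $\ell^2$ with infinite
  multiplicity. Applying Lemma~\ref{lem-absorb} to the inclusion of
  $C_1$ in $\Ll(E)$ gives a unitary $U\in\Ll(E)$ such that, with
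  $\Theta(y)=U^*(y\otimes1)U$,
  \[
    \Theta\circ\rho\circ\phi\in\U\quad\text{and}\quad
    \|\Theta(\rho(x))-x\|_\Xi<\eps/2.
  \]
  Next, apply Lemma~\ref{lem-absorb} for the algebra $\C$ to the
  representation $\rho\circ\phi$ of $C$. Since $\Theta$ is continuous
  on bounded sets, there is a unitary $v:\ell^2\to H$ such that
  $\psi(c)=\Theta(v^*cv)$ defines an element of $\U$. The algebra
  $v^*Bv$ is irreducible. By Kaplansky's density theorem, $\rho(x)$ is
  a $*$-strong limit of contractions in $v^*Bv$. So there is a
  contraction $b\in B$ with
  $\|\psi(b)-\Theta(\rho(x))\|_\Xi<\eps/2$, and
  $\psi\in O(x,\Xi,\eps)$.

  If $x$ is unitary, then so is $\rho(x)$, and in the last step we may
  take $b\in\Lambda$. The unitary group of $\Ll(E)$ is separable and
  metrizable, so the second assertion follows in the same way.
\end{proof}

We need two sources of data satisfying \eqref{eq-standing}. The first
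is provided by groupoids.

\begin{lemma}\label{lem-orbit}
  Let $\Sigma$ be a twist over an \'etale groupoid $\G$. Suppose that
  $u\in\go$ has trivial isotropy and is not isolated in its orbit. Let
  $\sigma_u$ be the regular representation of $\cs_r(\G;\Sigma)$ at
  $u$. Then $\sigma_u$ is irreducible, its image contains no nonzero
  compact operator, and $\sigma_u(C_0(\go))''$ is maximal abelian. If
  the orbit of $u$ is dense, then $\sigma_u$ is faithful.
\end{lemma}

\begin{proof}
  Since the isotropy is trivial, the space of $\sigma_u$ has an
  orthonormal basis $(\delta_y)$ indexed by the orbit of $u$. The
  algebra $C_0(\go)$ acts diagonally and generates all diagonal
  operators. Each $\delta_y$ is the image of $\delta_u$ under an
  element supported on a bisection, so $\sigma_u$ is irreducible. Let
  $P:\cs_r(\G;\Sigma)\to C_0(\go)$ be the canonical faithful
  conditional expectation. Then
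  \[
    \langle\sigma_u(b)\delta_y,\delta_y\rangle=P(b)(y).
  \]
  If the image of $\sigma_u$ met the compact operators, then it would
  contain the projection onto $\C\delta_u$. Some continuous function
  $P(b)$ would then be $1$ at $u$ and $0$ on the rest of the orbit,
  which is impossible. If the orbit is dense and $\sigma_u(b)=0$, then
  $P(b^*b)=0$, and so $b=0$.
\end{proof}

The second source is provided by property FD.

\begin{lemma}\label{lem-lf}
  The unitary group of $H=\ell^2$ has a countable, strongly dense,
  locally finite subgroup $\Lambda$ that generates a \cs-algebra
  containing no nonzero compact operator.
\end{lemma}

\begin{proof}
  Call a finite group $G$ of unitaries \emph{regular} if it acts on
  $H$ as an infinite multiple of its regular representation. Let $G$
  be regular, $w$ a unitary, $\Xi\subset H$ finite, and $\eps>0$. We
  claim that some regular group $G'\supset G$ contains an element $w'$
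  with $\|w'\xi-w\xi\|<\eps$ for all $\xi\in\Xi$.

  Let $\Gamma=G*\langle t\rangle$, and let $\rho_0$ be its
  representation on $H$ that extends the inclusion of $G$ and sends
  $t$ to $w$. For a normal subgroup $N$ of finite index, let
  $\lambda_N$ be a countably infinite multiple of the representation
  on $\ell^2(\Gamma/N)$. Since $\Gamma$ is virtually free,
  $\rho=\bigoplus_N\lambda_N$ is faithful on $\cs(\Gamma)$. By
  Lemma~\ref{lem-absorb}, there are unitaries $U_n$ with
  $\rho(g)U_n\xi-U_n\rho_0(g)\xi\to0$ for all $g\in\Gamma$ and
  $\xi\in H$.

  Let $H_0$ be a finite-dimensional $G$-invariant subspace containing
  $\Xi\cup w\Xi$. The operators
  \[
    T_n=|G|^{-1}\sum_{g\in G}\rho(g)U_n\rho_0(g)^{-1}\big|_{H_0}
  \]
  are $G$-equivariant, and $\|T_n-U_n|_{H_0}\|\to0$. Take $n$ large,
  project onto a large finite set of the summands $\lambda_N$, and
  pass to the isometric part of the polar decomposition. This gives a
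  $G$-equivariant isometry $V$ from $H_0$ into a finite sum of the
  $\lambda_N$ such that $\|\rho(t)V\xi-Vw\xi\|<\eps$ for $\xi\in\Xi$.
  That finite sum is contained in a single $\lambda_N$, and since
  $\Gamma$ is residually finite we may assume that $N\cap G=\{e\}$.
  The orthogonal complements of $H_0$ and $VH_0$ are then both
  infinite multiples of the regular representation of $G$. So $V$
  extends to a $G$-equivariant unitary $W$ onto the space of
  $\lambda_N$. The group $G'=W^*\lambda_N(\Gamma)W$ and the element
  $w'=W^*\lambda_N(t)W$ prove the claim.

  Starting from the trivial group and applying the claim repeatedly,
  we obtain an increasing sequence of regular groups $G_n$ whose union
  $\Lambda$ is dense. The span of $G_n$ is a \cs-algebra containing no
  nonzero compact operator. So the quotient map onto the Calkin
  algebra is isometric on it, and hence on the \cs-algebra generated
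  by $\Lambda$.
\end{proof}

Recall that $\G$ is \emph{topologically transitive} if every nonempty
open invariant subset of $\go$ is dense.

\begin{thm}\label{thm-nuclear}
  Let $A$ be a nonzero separable \cs-algebra. The following are
  equivalent.
  \begin{enumerate}
  \item $A$ is nuclear.
  \item For every twist $\Sigma$ over an effective, topologically
    transitive \'etale groupoid $\G$ with $\go$ nonempty and without
    isolated points, there is a strict model
    $\cs_r(\G;\Sigma)\to M(\K\otimes A)$.
  \item Every separable \cs-algebra that is not of type~I has a
    homomorphism into $M(\K\otimes A)$ with strictly dense range.
  \item For some amenable groupoid $\G$ with a Haar system, there is a
    homomorphism $\cs(\G)\to M(\K\otimes A)$ with strictly dense
    range.
  \item The unitary group of $M(\K\otimes A)$ has a countable locally
    finite subgroup that is dense in the strict topology.
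  \item The unitary group of $M(\K\otimes A)$ has a strictly dense
    subgroup that is amenable as a discrete group.
  \end{enumerate}
\end{thm}

\begin{proof}
  Suppose that $A$ is nuclear. In~(b), the units with trivial isotropy
  form a dense $G_\delta$ set by \cite[Proposition~3.6]{ren} and its
  proof. So do the units with dense orbit, by second countability.
  Choose $u$ in both sets. Since $\go$ has no isolated points and the
  orbit of $u$ is dense, $u$ is not isolated in its orbit. By
  Lemma~\ref{lem-orbit}, the algebras
  \[
    B=\sigma_u(\cs_r(\G;\Sigma)),\qquad C=B+\C1,\qquad
    D=\sigma_u(C_0(\go))+\C1
  \]
  satisfy \eqref{eq-standing} and the hypothesis of
  Proposition~\ref{prop-masa}, and $\sigma_u$ is faithful. By
  Lemma~\ref{lem-injective} and Propositions~\ref{prop-masa}
  and~\ref{prop-dense}, $\phi\circ\sigma_u$ is a strict model for
  generic $\phi$. This proves~(b).

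  By Glimm's theorem \cite{gli}, a separable \cs-algebra that is not
  of type~I has an irreducible representation whose image $B$ contains
  no nonzero compact operator. Proposition~\ref{prop-dense}, with
  $C=B+\C1$, gives~(c). For~(e), apply the second assertion of
  Proposition~\ref{prop-dense}, with $B=C$ the \cs-algebra generated
  by the group $\Lambda$ of Lemma~\ref{lem-lf}.

  Each of~(b) and~(c) implies~(d): take for $\G$ the tail equivalence
  relation on $\{0,1\}^{\mathbf N}$, whose \cs-algebra is the CAR
  algebra. Clearly (e) implies~(f). Finally, the \cs-algebras of
  amenable groupoids and of amenable discrete groups are nuclear
  \cite{adr}. So each of~(d) and~(f) implies~(a) by
  Lemma~\ref{lem-induce}(c).
\end{proof}

\begin{remark}
  In Theorems~\ref{thm-universal} and~\ref{thm-nuclear}(b), we may
  also prescribe countably many irreducible representations $\pi$ of
  $A$ and require that $C_0(\go)$ act with multiplicity one in each
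  $\phi_\pi$. This is Proposition~\ref{prop-masa}(a).
\end{remark}

\section{Examples and applications}\label{sec-examples}

\subsection{Groupoids that are not of type I}

The Mackey machine gives a usable list of irreducible representations
in the type~I case. Theorem~\ref{thm-nuclear} and
Lemma~\ref{lem-induce} describe what happens otherwise.

\begin{cor}\label{cor-wild}
  Let $\Sigma$ be a groupoid with a Haar system such that
  $\cs(\Sigma)$ is not of type~I, and let $\Sigma'$ be an amenable
  groupoid with a Haar system. There is a
  $\cs(\Sigma)$--$\cs(\Sigma')$ correspondence whose induction functor
  embeds the category of representations of $\Sigma'$ as a full
  subcategory of the category of representations of $\Sigma$. If
  $\Sigma$ is also amenable, then a nonzero separable $A$ admits a
  homomorphism $\cs(\Sigma)\to M(\K\otimes A)$ with strictly dense
  range if and only if $A$ is nuclear.
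\end{cor}

So the representation categories of any two amenable groupoids that
are not of type~I embed fully in one another. By
Theorem~\ref{thm-universal}, that of the principal groupoid $\G_u$
contains the representation category of every separable \cs-algebra.

\subsection{Extensions by abelian group bundles}

Let $\Sigma$ be a groupoid with a Haar system, and let $\N$ be a
closed, wide, normal, abelian subgroup bundle with a Haar system.
Suppose that $\G=\Sigma/\N$ is \'etale. By \cite[Theorem~3.3]{ikrsw},
$\cs_r(\Sigma)$ is the reduced \cs-algebra of a twist over
$\hat\N\rtimes\G$, where $\hat\N$ is the dual bundle. The isomorphism
carries $\cs(\N)$ onto $C_0(\hat\N)$. Lemma~\ref{lem-orbit},
Lemma~\ref{lem-injective} and Propositions~\ref{prop-masa}
and~\ref{prop-dense} therefore give the following.

\begin{cor}\label{cor-extension}
  Suppose that some $\chi\in\hat\N$ has trivial stabilizer in $\G$ and
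  is not isolated in its orbit. For every nonzero separable nuclear
  $A$, there is a homomorphism
  $\phi:\cs_r(\Sigma)\to M(\K\otimes A)$ with strictly dense range
  such that the commutant of $\phi(\cs(\N))$ is maximal abelian. If
  the orbit of $\chi$ is dense, then $\phi$ can be chosen injective.
\end{cor}

\begin{example}
  Let $\Sigma=\langle a,b,c\mid ab=cba,\ \text{$c$ central}\rangle$ be
  the integer Heisenberg group, and let $\N=\langle b,c\rangle$. Then
  $\Sigma/\N\cong\Z$ acts on $\hat\N=\T^2$ by $(w,z)\mapsto(zw,z)$.
  Fix an irrational number $\theta$ and take
  $\chi=(1,e^{2\pi i\theta})$. The representation $\sigma_\chi$ sends
  $c$ to the scalar $e^{2\pi i\theta}$. So for every nonzero separable
  nuclear $A$, there are unitaries $u,v\in M(\K\otimes A)$ with
  \[
    uv=e^{2\pi i\theta}vu
  \]  that generate a strictly dense subalgebra, and such that the
  commutant of $v$ is maximal abelian. Conversely, by
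  Lemma~\ref{lem-induce}, the existence of such a pair forces $A$ to
  be nuclear.
\end{example}

\subsection{Transformation groupoids that are not \'etale}

We allowed $C$ to be larger than $B+\C1$ in \eqref{eq-standing} in
order to cover diagonals that consist of multipliers.

\begin{example}
  Let $G$ be a second countable amenable locally compact group acting
  freely and minimally, but not transitively, on a compact metrizable
  space $Y$. An irrational flow on the torus is an example. The
  crossed product $B=C(Y)\rtimes G$ is simple \cite{gr}. Each $y\in Y$
  gives a representation of $B$ on $L^2(G)$, in which $f\in C(Y)$ acts
  as multiplication by $g\mapsto f(g\cdot y)$. Since the action is
  free, $C(Y)$ generates $L^\infty(G)$, and the representation is
  irreducible. Distinct orbits give inequivalent representations, as
  their spectral measures are mutually singular. So $B$ is not
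  elementary, and its image contains no nonzero compact operator.

  Take $C=B+C(Y)$ and $D=C(Y)$ in one such representation. For every
  nonzero separable nuclear $A$, a generic $\phi\in X(C,A)$ embeds
  $C(Y)\rtimes G$ as a strictly dense subalgebra of $M(\K\otimes A)$,
  and the commutant of $\phi(C(Y))$ is maximal abelian.
\end{example}

\subsection{The norm topology}\label{sec-norm}

Suppose that $\phi:B\to M(\K\otimes A)$ has strictly dense range. Then
$J=\phi(B)\cap(\K\otimes A)$ is an ideal of $\K\otimes A$. Indeed, if
$j\in J$ and $\phi(b_n)\to x$ strictly, then $j\phi(b_n)\to jx$ and
$\phi(b_n)j\to xj$ in norm. So if $A$ is simple and $J\ne0$, then
$\K\otimes A$ is a subquotient of $B$.

By Lemma~\ref{lem-injective}, $J=0$ for the generic models that we
have constructed. This is why they carry no information about the
$K$-theory of $A$, and why Theorem~\ref{thm-nuclear} says nothing
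about the UCT. We do not know whether, for every separable nuclear
$A$, one can find an amenable groupoid, with isotropy allowed, and a
homomorphism as in Theorem~\ref{thm-nuclear}(d) whose range contains
$\K\otimes A$.

\end{document}
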